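\documentclass[reqno]{amsart}

\usepackage[a4paper,left=3.2cm,right=3.2cm,top=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{clm}{Claim}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\hc}{\hat{c}}
\newcommand{\hI}{\hat{I}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{On the regularity of fair entropy of tent maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Gao and R.~Gao determined the best H\"older exponent of the fair entropy of the tent family on each parameter interval, and gave a formula for its pointwise exponent on a set of full measure. We give a short elementary proof of both theorems. It rests on one estimate: the fair entropies at slopes $a<b$ differ by an amount comparable to the fair measure of an interval at the turning point, of length comparable to $b-a$. No parameter exclusion is needed, and the pointwise formula turns out to hold at all but countably many parameters.
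\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

For $a\in[\sqrt2,2]$, let $f_a(x)=1-a|x|$ be the tent map acting on $I_a=[1-a,1]$. Write $c_n=c_n(a)=f_a^n(0)$ and $\hc_2=\hc_2(a)=-c_2(a)=a-1$, and split $I_a$ into
\[
Z_a:=[c_2,\hc_2]\qquad\text{and}\qquad \hI_a:=(\hc_2,1].
\]

The {\bf fair measure} of $f_a$, due to Misiurewicz and Rodrigues \cite{MR}, is the atomless $f_a$-invariant Borel probability $\mu_a$ on $I_a$ such that
\begin{equation}\label{eq:conformal}
\mu_a(f_aE)=2\mu_a(E\cap Z_a)+\mu_a(E\cap\hI_a)
\end{equation}
for every Borel set $E$ on which $f_a$ is injective. Its entropy, the {\bf fair entropy}, equals $\mu_a(Z_a)\log 2$; see \cite[\S5]{MR} and \cite[\S1, \S2.1]{GG}. By \eqref{eq:conformal}, $\mu_a$ is symmetric on $Z_a$, so the normalized fair entropy is
\[
\cH(a):=\frac{h_{\mu_a}(f_a)}{2\log2}=\mu_a([c_2,0])=\mu_a([0,\hc_2]).
\]
These defining facts are all that we take from the literature.

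It is proved in \cite{MR} that $\cH$ is continuous and strictly increasing. Its precise regularity was found by B.~Gao and R.~Gao \cite{GG}, in two theorems which we reprove here. For $r\ge2$, let $\ba_r$ be the positive root of $a^r=2+\sum_{k=2}^{r-1}a^k$, and put
\[
\alpha(r,b):=\frac{(r-1)\log2}{r\log b}.
\]

\begin{thm}\label{thm:interval}
The sequence $\sqrt2=\ba_2<\ba_3<\cdots$ tends to $2$. Let $r\ge2$.
\begin{enumerate}
\item If $\ba_r<b\le2$, then $\cH$ is $\alpha(r,b)$-H\"older on $[\ba_r,b]$. The case $r=b=2$ gives the exponent $\frac12$ on all of $[\sqrt2,2]$.
\item If $J\subset[\sqrt2,2]$ is a nondegenerate interval with $b=\sup J\le\ba_{r+1}$, then $\cH$ is not $\alpha$-H\"older on $J$ for any $\alpha>\alpha(r,b)$.
\end{enumerate}
\end{thm}

The second theorem is an analogue of a result of Dobbs and Mihalache \cite{DM} on the quadratic family. Put $\Gamma_n(a):=\#\{1\le k\le n: c_k(a)<\hc_2(a)\}$ and, whenever the limits exist,
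\[
\beta(a):=\lim_{b\to a}\frac{\log|\cH(b)-\cH(a)|}{\log|b-a|},\qquad
\gamma(a):=\lim_{n\to\infty}\frac{\Gamma_n(a)}{n}.
\]

\begin{thm}\label{thm:pointwise}
Let $\sA$ be the set of $a\in[\sqrt2,2]$ for which neither $0$ nor $\hc_2(a)$ is periodic under $f_a$. Its complement is countable, so $\sA$ is a Borel set of full measure.
\begin{enumerate}
\item For $a\in\sA$, the limit $\beta(a)$ exists if and only if $\gamma(a)$ does, and then
\[
\beta(a)=\frac{\log2}{\log a}\,\gamma(a).
\]
\item The parameters $a\in\sA$ with $\gamma(a)=1$ are dense in $[\sqrt2,2]$. For $r\ge2$, we have $\gamma\ge\frac{r-1}{r}$ wherever $\gamma$ is defined in $(\ba_r,\ba_{r+1})$, and the parameters $a\in\sA$ with $\gamma(a)=\frac{r-1}{r}$ are dense in that interval.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:pointwise} is stronger than \cite[Theorem~1.2]{GG}, where the role of $\sA$ is played by a subset of ours defined by a slow recurrence condition. That subset is not needed here. Some exception is unavoidable: $\gamma(\sqrt2)=0$, whereas $\cH$ is $\frac12$-H\"older.

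The proof in \cite{GG}, the only one we know of, takes place in parameter space. It uses the laps of the curves $a\mapsto c_n(a)$, derivative and distortion bounds for these curves, the growth rate of their lap numbers, and the Borel--Cantelli lemma. It also needs the continuity and monotonicity of $\cH$. We use none of these. Instead we show that for any $a<b$ there is a number $\delta$ with
\begin{equation}\label{eq:key}
\frac{b-a}{160}\le\delta\le2(b-a),\qquad
\mu_b([0,\delta])\le\cH(b)-\cH(a)\le4\mu_b([0,\delta]).
\end{equation}
Both theorems then come down to iterating the interval $[0,\delta]$ under the single map $f_b$.

The number $\delta$ arises by realizing $f_a$ inside $f_b$, on a set of orbits avoiding the hole $(-\delta,\delta)$. That this is possible is classical in kneading theory \cite{MT}. We build the embedding as the fixed point of a contraction, like the commuters of Skufca and Bollt \cite{SB}, which Archer and LaLonde \cite{AL} applied to tent maps. The lower bound on $\delta$ is a form of the transversality of the tent family \cite{CKY,BM}. It is also a familiar principle that the effect of a small hole is governed by its measure \cite{KL}, and holes are used to study H\"older exponents of topological entropy in \cite{BR,CT,Ti}. From \cite{GG} we keep the functional equation of the fair distribution, the idea of paying for each fold by concavity and a gain in the Jacobian, and the periodic points $q_r$. Passing from small to large scale, as in \S\ref{sse:pointwise}, is the strategy of \cite{DM}.

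We prove \eqref{eq:key} in \S\ref{se:fair} and the first assertion of Theorem~\ref{thm:interval} in \S\ref{se:holder}. In \S\ref{se:pointwise} we prove Theorem~\ref{thm:pointwise} and deduce the second assertion of Theorem~\ref{thm:interval}.

\section{Fair measure and fair entropy of two tent maps}\label{se:fair}

\subsection{Basic facts}

Since $a^2\ge2$, we have $c_3=1+a-a^2\le\hc_2$, so $f_a\hI_a\subset[c_2,c_3]\subset Z_a$. Every interval $L\subset I_a$ satisfies
\begin{equation}\label{eq:step}
\tfrac a2|L|\le|f_aL|\le a|L|,\qquad \mu_a(L)\le\mu_a(f_aL)\le2\mu_a(L),
\end{equation}
where the bounds on the measure come from invariance and \eqref{eq:conformal}.

Let $F_a(x):=\mu_a([c_2,x])$, and let $\ve(x):=1$ for $x\ge0$ and $\ve(x):=-1$ for $x<0$. Applying \eqref{eq:conformal} to the interval between $0$ and $x$ gives
\begin{equation}\label{eq:FZ}
F_a(x)=\cH(a)+\tfrac12\ve(x)\big(1-F_a(f_ax)\big),\qquad x\in Z_a.
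\end{equation}
For $x\in[0,1]$ it gives $1-F_a(f_ax)=\min\{2F_a(x)-2\cH(a),\,F_a(x)\}$, that is,
\begin{equation}\label{eq:Fmax}
F_a(x)=\max\Big\{\cH(a)+\tfrac12\big(1-F_a(f_ax)\big),\ 1-F_a(f_ax)\Big\},\qquad x\in[0,1].
\end{equation}

The next lemma is standard.

\begin{lem}\label{lem:onto}
Given $a>\sqrt2$ and $\eta>0$, there is $m\ge1$ such that $f_s^mL=I_s$, and hence $\mu_s(L)\ge2^{-m}$, for all $s\in[a,2]$ and all intervals $L\subset I_s$ with $|L|\ge\eta$.
\end{lem}

\begin{proof}
If both $L$ and $f_sL$ contain $0$, then $f_sL\supset[0,1]$ and $f_s^2L=I_s$. Otherwise $|f_s^2L|\ge\frac{a^2}{2}|L|$. Since $|I_s|\le2$, it suffices to take $m=2i$ with $(a^2/2)^i\eta>2$.
\end{proof}

\subsection{Embedding $f_a$ into $f_b$}

In the rest of this section $\sqrt2\le a<b\le2$ and $d:=b-a$, and $c_n$, $\hc_2$ without an argument refer to $f_a$.

\begin{lem}\label{lem:embed}
There is a nondecreasing map $\pi:I_a\to I_b$ such that
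\begin{enumerate}
\item $f_b\circ\pi=\pi\circ f_a$, $\ \ve\circ\pi=\ve$ and $\pi(Z_a)\subset Z_b$;
\item $|\pi(x)-x|\le2d$ for all $x\in I_a$, and $\pi(0)\ge d/160$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $y^+=\max\{y,0\}$. On bounded functions $g:I_a\to\mathbb R$, the operator
\[
Tg:=b^{-1}\,\ve\cdot(1-g\circ f_a)^+
\]
contracts the supremum distance by the factor $1/b$, and it preserves the class of nondecreasing functions. So its fixed point $\pi$ is nondecreasing.

To locate $\pi$, take $g(x)=\lambda x$ with $\lambda=1-d/2$. Then
\[
|Tg(x)-g(x)|=\tfrac db\,\big|\tfrac12-\lambda|x|\big|\le\tfrac{d}{2b},
\]
so $\|\pi-g\|\le\frac{b}{b-1}\|Tg-g\|\le\frac{d}{2(b-1)}$. Therefore
\[
|\pi(x)-x|\le\frac{d}{2(b-1)}+\frac d2\le\frac{2+\sqrt2}{2}\,d<\frac74\,d.
\]
Evaluating $\pi=T\pi$ at $1$ and at $c_2$, we get
\[
b^2\pi(1)=b+(1-\pi(c_3))^+\le b+1-c_3+\tfrac74d=b+a^2-a+\tfrac74d.
\]
Hence $b^2(1-\pi(1))\ge(a+b-\frac{11}4)d\ge d/20$, and $\pi(0)=(1-\pi(1))/b\ge d/160$. This proves (2).

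Since $\pi\le\pi(1)<1$, the positive part can be dropped:
\begin{equation}\label{eq:pi}
\pi=b^{-1}\,\ve\cdot(1-\pi\circ f_a).
\end{equation}
Thus $\ve\circ\pi=\ve$ and $f_b\circ\pi=\pi\circ f_a$. Moreover $\pi(c_2)=f_b(\pi(1))\in[c_2(b),0)$ and $\pi(\hc_2)=-\pi(c_2)$. By monotonicity, $\pi(I_a)\subset I_b$ and $\pi(Z_a)\subset Z_b$.
\end{proof}

\subsection{Applying to fair entropy}

Lemma~\ref{lem:embed} and the following proposition give \eqref{eq:key} with $\delta=\pi(0)$.

\begin{prop}\label{prop:key}
For $J:=[0,\pi(0)]$ we have $\mu_b(J)\le\cH(b)-\cH(a)\le4\mu_b(J)$.
\end{prop}

\begin{proof}
Put $\Delta:=\cH(b)-\cH(a)$, $D:=F_b\circ\pi-F_a$ and $M:=\sup_{I_a}|D|\le1$. By Lemma~\ref{lem:embed}(1), subtracting \eqref{eq:FZ} for $(a,x)$ from \eqref{eq:FZ} for $(b,\pi(x))$ gives
\begin{equation}\label{eq:D}
D(x)=\Delta-\tfrac12\ve(x)D(f_ax),\qquad x\in Z_a.
\end{equation}
So $|D|\le|\Delta|+M/2$ on $Z_a$. For $x\in\hI_a$ we use \eqref{eq:Fmax} in the same way. As $f_ax\in Z_a$,
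\[
|D(x)|\le\max\big\{|\Delta-\tfrac12D(f_ax)|,\ |D(f_ax)|\big\}\le|\Delta|+M/2.
\]
Hence $M\le2|\Delta|$. Both $c_2$ and $c_3$ lie in $Z_a$, so two applications of \eqref{eq:D} yield
\[
\big|D(c_2)-\tfrac32\Delta\big|=\tfrac14|D(c_4)|\le\tfrac12|\Delta|.
\]
On the other hand, $f_bJ=[\pi(1),1]$ and $f_b^2J=[c_2(b),\pi(c_2)]$, so $D(c_2)=\mu_b(f_b^2J)\ge0$. It follows that $\Delta\ge0$ and $\Delta\le\mu_b(f_b^2J)\le2\Delta$. Finally $J\subset Z_b$, so \eqref{eq:conformal} and \eqref{eq:step} give $2\mu_b(J)\le\mu_b(f_b^2J)\le4\mu_b(J)$.
\end{proof}

Since $\mu_b(J)>0$ by Lemma~\ref{lem:onto}, this also shows again that $\cH$ is strictly increasing.

\section{H\"older estimates on intervals}\label{se:holder}

By \eqref{eq:key}, the first assertion of Theorem~\ref{thm:interval} only requires a bound for the fair measure near $0$. We describe the parameters $\ba_r$ in \S\ref{sse:ar}, prove the bound in \S\ref{sse:turning}, and conclude in \S\ref{sse:interval}.

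\subsection{Locating $\ba_r$}\label{sse:ar}

Let $P_k(a):=1+a+\dots+a^{k-1}-a^k$, so that $P_1=c_2$ and $P_{k+1}=1+aP_k$. For $r\ge2$, the function
\[
a^{-r}\big(P_r(a)-(a-1)\big)=a^{-r}\Big(2+\sum_{k=2}^{r-1}a^k\Big)-1
\]
is strictly decreasing on $(0,\infty)$, and its zero is $\ba_r$. Thus $P_r(a)>a-1$ for $a<\ba_r$, and $P_r(a)<a-1$ for $a>\ba_r$.

Clearly $\ba_2=\sqrt2$, and $\ba_r<2$ because $P_r(2)=-1$. At $a=\ba_r$ we have $P_{r+1}=1+a(a-1)>a-1$, so $\ba_r<\ba_{r+1}$. For fixed $a\in(1,2)$ we have $P_r(a)=\frac{a^r(2-a)-1}{a-1}\to\infty$, so $\ba_r\to2$. The next lemma shows that these are the parameters of \cite{GG}.

\begin{lem}\label{lem:window}
Let $r\ge2$ and $a\in[\ba_r,2]$. Then $c_2\le\dots\le c_r<0$ and $c_r\le c_{r+1}\le\hc_2$, with $c_{r+1}=\hc_2$ exactly when $a=\ba_r$. If $x\in[\hc_2,1]$, then $f_a^jx\le c_{j+2}$ for $1\le j\le r-1$. In particular, the visits of any orbit to $\hI_a$ are at least $r$ steps apart.
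\end{lem}

\begin{proof}
We have $P_r(a)<1$, so the relation $P_k=(P_{k+1}-1)/a$ shows that $P_{r-1},\dots,P_1$ are negative. Hence $c_{k+1}=P_k(a)$ for $1\le k\le r$. Since $f_a$ is increasing to the left of $0$, the inequalities $c_2\le c_3$ and $f_ax\le c_3$ can be iterated $r-2$ times.
\end{proof}

\subsection{Fair measure near the turning point}\label{sse:turning}

\begin{prop}\label{prop:holder}
For each $r\ge2$ there is $C_r$ such that $\mu_a([0,\delta])\le C_r\,\delta^{\alpha(r,a)}$ for all $a\in[\ba_r,2]$ and $\delta\in[0,1]$.
\end{prop}

\begin{proof}
Choose $\rho\in(0,\frac15]$ such that $c_r(a)\le-\rho$ for all $a\in[\ba_r,2]$. Fix such an $a$, drop it from the notation, and put $\alpha=\alpha(r,a)$. Then $2\rho<\hc_2$, $a^\alpha=2^{1-1/r}$ and $1-\frac1r\le\alpha<2$. Given $\eta>0$, let
\[
K:=\max_{0\le\delta\le1}\frac{\mu([0,\delta])}{(\delta+\eta)^\alpha}>0.
\]
We show that $K\le2\rho^{-2}$. The proposition follows by letting $\eta\to0$.

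Let $\delta>0$ realize the maximum, put $J=[0,\delta]$, and let $n\ge1$ be minimal with $0\in f^nJ$. Such an $n$ exists because $|f^kJ|=a^k\delta$ up to and including that time. Let $v$ be the largest number of visits that a point of $J$ makes to $\hI$ at times $0,\dots,n-1$. As $f^n$ is injective on $J$, \eqref{eq:conformal} gives
\begin{equation}\label{eq:pull}
\mu(J)\le2^{v-n}\mu(f^nJ).
\end{equation}
By Lemma~\ref{lem:window}, $v\le n/r+1$. If $a^n\delta\ge\rho$, then $\mu(J)\le2a^{-n\alpha}\le2\rho^{-2}\delta^\alpha$, and we are done. We assume $a^n\delta<\rho$, so that $f^nJ\subset(-\rho,\rho)$, and derive a contradiction.

\begin{clm}
We have $n>r$ and $rv\le n-1$.
\end{clm}

The first inequality holds because $c_n\in f^nJ$, while $c_1,\dots,c_r\notin(-\rho,\rho)$. For the second we may assume $v\ge1$. Let $x\in J$ visit $\hI$ at times $k_1<\dots<k_v<n$. Then $k_1\ge1$, since $x<\rho$. Also $k_v\le n-r+1$, since otherwise Lemma~\ref{lem:window} gives $f^nx\le c_r\le-\rho$. The visits are at least $r$ apart, so $rv\le n$.

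Suppose that $rv=n$. Then $v\ge2$, $k_2=r+1$ and $k_v=n-r+1$. The interval $f^{r+1}J$ contains $c_{r+1}\le\hc_2$ and $f^{r+1}x>\hc_2$, so it contains $\hc_2$. As $f\hc_2=c_3$, the interval $f^nJ$ contains $f^{n-r-1}\hc_2=c_{n-r+1}$, and so $|c_{n-r+1}|<\rho$. But $c_{n-r+1}$ also lies in $f^{n-r+1}J$, which is shorter than $\rho$ and therefore misses $\hI$. This contradicts $k_v=n-r+1$ and proves the claim.

Now write $f^nJ=[-\delta_1,\delta_2]$, where $\delta_1+\delta_2=a^n\delta$. Since $\alpha\ge1-\frac1r$, concavity of $t\mapsto t^{1-1/r}$ gives $y^\alpha+z^\alpha\le2^{1/r}(y+z)^\alpha$ for $y,z\ge0$ (normalize $y+z=1$). By \eqref{eq:pull}, the claim and the symmetry of $\mu$ on $Z$,
\begin{align*}
K(\delta+\eta)^\alpha=\mu(J)
&\le2^{-1/r}a^{-n\alpha}K\big((\delta_1+\eta)^\alpha+(\delta_2+\eta)^\alpha\big)\\
&\le K(\delta+2a^{-n}\eta)^\alpha.
\end{align*}
This is impossible, because $a^n\ge a^3>2$.
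\end{proof}

\begin{rmk}
It matters that we wait for the first return to $0$. At $a=\sqrt2$ the map exchanges $Z_a$ and $[\hc_2,1]$, and $f_a^2$ has constant Jacobian $2$. So the gain within a bounded number of steps asserted in Lemma~3.5 of the arXiv version of \cite{GG} fails there, for intervals around $1/\sqrt2$. The proof above covers this parameter too.
\end{rmk}

\subsection{H\"older continuity of $\cH$}\label{sse:interval}

Let $\ba_r\le a<a'\le b\le2$. Since $a'-a<1$ and $\alpha(r,b)\le\alpha(r,a')<2$, \eqref{eq:key} and Proposition~\ref{prop:holder} give
\[
0\le\cH(a')-\cH(a)\le4C_r\big(2(a'-a)\big)^{\alpha(r,a')}\le16C_r(a'-a)^{\alpha(r,b)}.
\]
This is the first assertion of Theorem~\ref{thm:interval}.

\section{Pointwise exponents}\label{se:pointwise}

The two assertions of Theorem~\ref{thm:pointwise} are proved in \S\ref{sse:pointwise} and \S\ref{sse:extreme} respectively. The latter also completes the proof of Theorem~\ref{thm:interval}.

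\subsection{The exceptional parameters}

If $a\notin\sA$, then $c_n(a)\in\{0,a-1\}$ for some $n\ge3$. Now $c_n(a)$ is the value at $a$ of a polynomial of degree $n-1\ge2$ with coefficients $\pm1$, so $a$ is an algebraic integer. Hence the complement of $\sA$ is countable. Note also that $\sqrt2\notin\sA$, because $\hc_2(\sqrt2)$ is a fixed point.

\subsection{Exponents at parameters in $\sA$}\label{sse:pointwise}

\begin{prop}\label{prop:pointwise}
Let $a\in\sA$, and for $b\ne a$ put $N=N(b):=\lfloor-\log_a|b-a|\rfloor$. Then
\[
\frac{\log|\cH(b)-\cH(a)|}{\log|b-a|}-\frac{\log2}{\log a}\cdot\frac{\Gamma_N(a)}{N}\longrightarrow0
\qquad\text{as }b\to a.
\]
\end{prop}

As $b\to a$, the integer $N(b)$ tends to infinity and takes every large value. So the proposition implies the first assertion of Theorem~\ref{thm:pointwise}.

\begin{proof}
Fix a large integer $p$. Neither $0$ nor $\hc_2(a)$ is periodic, so by continuity there is $\eta\in(0,1)$ such that, for each of these two points, the visits of any $f_a$-orbit to its $2\eta$-neighborhood are at least $p$ steps apart. Call $k\ge0$ {\bf bad} if $c_k(a)$ lies in one of the two neighborhoods. At most $2n/p+2$ of the times $k<n$ are bad.

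Let $0<d:=|b-a|<\eta/3$ and $s:=\max\{a,b\}$. Apply \S\ref{se:fair} to the parameters $\min\{a,b\}<s$, and put $J=[0,\pi(0)]\subset I_s$ and $J_k=f_s^kJ$. Then
\begin{equation}\label{eq:near}
\operatorname{dist}(c_k(a),J_k)\le2d\qquad\text{for all }k\ge0,
\end{equation}
because $J_k$ contains $c_k(a)$ if $s=a$, and contains $\pi(c_k(a))$ if $s=b$. Let $n$ be the first time with $|J_n|>\eta$. It exists by Lemma~\ref{lem:onto}, and $n\to\infty$ as $b\to a$.

Suppose that $k<n$ is not bad. By \eqref{eq:near}, every point of $J_k$ is within $\eta+2d$ of $c_k(a)$. Also $|\hc_2(s)-\hc_2(a)|\le d$ and $\eta+3d<2\eta$. Hence $0\notin J_k$, and $J_k$ lies in $Z_s$ or in $\hI_s$ according as $c_k(a)<\hc_2(a)$ or not. Therefore
\[
\frac{|J_{k+1}|}{|J_k|}=s,\qquad
\frac{\mu_s(J_{k+1})}{\mu_s(J_k)}=
\begin{cases}2&\text{if }c_k(a)<\hc_2(a),\\ 1&\text{otherwise.}\end{cases}
\]
For bad $k$, both equalities hold up to a factor $2$, by \eqref{eq:step}.

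We multiply these relations over $k<n$. At the start, $|J|$ and $\mu_s(J)$ are comparable to $d$ and $|\cH(b)-\cH(a)|$, by \eqref{eq:key}. At the end, $|J_n|$ and $\mu_s(J_n)$ lie between positive constants independent of $b$, by the choice of $n$ and Lemma~\ref{lem:onto}. Since $s\to a$ and $n\to\infty$, for all $b$ close enough to $a$ (depending on $p$) we obtain
\[
-\frac{\log d}{n}=\log a+O(1/p),\qquad
-\frac{\log|\cH(b)-\cH(a)|}{n}=\frac{\Gamma_n(a)}{n}\log2+O(1/p),
\]
with absolute implied constants. The first relation gives $N/n=1+O(1/p)$. As $|\Gamma_n-\Gamma_N|\le|n-N|$, it follows that $\Gamma_n(a)/n=\Gamma_N(a)/N+O(1/p)$. Dividing the second relation by the first shows that the difference in the proposition is $O(1/p)$, and $p$ was arbitrary.
\end{proof}

\subsection{Smallest and largest values of $\gamma$}\label{sse:extreme}

Let $U_1:=(\sqrt2,2)$, and let $U_r:=(\ba_r,\ba_{r+1})$ for $r\ge2$. For $a\in U_r$, let $q_r(a)$ be the fixed point of the decreasing affine map
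\begin{equation}\label{eq:affine}
x\mapsto1+a+\dots+a^{r-1}-a^rx.
\end{equation}
Then $q_1(a)=1/(1+a)\in(0,\hc_2)$ is fixed by $f_a$. For $r\ge2$, the map \eqref{eq:affine} sends $\hc_2$ to $P_{r+1}(a)>\hc_2$ and $1$ to $P_r(a)<1$, so $q_r(a)\in(\hc_2,1)$. Applying $x\mapsto(x-1)/a$ to $q_r(a)$ successively $r-1$ times produces negative numbers, the last of which is $f_a(q_r(a))$. So $q_r(a)$ has period $r$, and the other points of its cycle are negative.

The next lemma is known (\cite[Lemma~7.3]{CKY} for $r=1$, and \cite[\S4.3]{GG}). The embedding $\pi$ gives a direct proof.

\begin{lem}\label{lem:dense}
For $r\ge1$, the set $\sQ_r:=\{a\in U_r: c_n(a)=q_r(a)\text{ for some }n\}$ is dense in $U_r$.
\end{lem}

\begin{proof}
Take $a<b$ in $U_r$, and let $\pi$ be given by Lemma~\ref{lem:embed}. The point $\pi(q_r(a))$ is fixed by $f_b^r$, and its orbit has the same signs as that of $q_r(b)$. Both points thus solve the same linear equation, so $\pi(q_r(a))=q_r(b)$.

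By Lemma~\ref{lem:onto} there are $x\in(\pi(1),1]$ and $m\ge1$ with $f_b^mx=q_r(b)$. For $t\in[a,b]$, define
\[
x_m(t):=q_r(t),\qquad x_k(t):=t^{-1}\ve(f_b^kx)\big(1-x_{k+1}(t)\big)\quad(0\le k<m),
\]
and put $X(t):=\max_{0\le k\le m}x_k(t)$. If $X(t)\le1$, then $x_0(t),\dots,x_m(t)$ is an orbit of $f_t$ starting in $[0,1]$. Since $x_k(b)=f_b^kx$, we have $X(b)\le1$.

If $X(a)<1$, then $x_k(a)$ has the sign $\ve(f_b^kx)$, and \eqref{eq:pi} gives $\pi(x_k(a))=x_k(b)$ by descending induction on $k$. This leads to $x=\pi(x_0(a))\le\pi(1)$, which is false. So $X(a)\ge1$, and by continuity $X(t)=1$ for some $t\in[a,b]$. For this $t$, an orbit passes through $c_1=1$ and ends at $q_r(t)$. Thus $t\in\sQ_r$.
\end{proof}

Let $a\in\sQ_r$. The orbits of $0$ and $\hc_2$ both fall into the cycle of $q_r(a)$, which contains neither point. So $a\in\sA$. Counting along the cycle gives $\gamma(a)=1$ if $r=1$, and $\gamma(a)=\frac{r-1}{r}$ if $r\ge2$. For $r\ge2$ and any $a\in U_r$, Lemma~\ref{lem:window} shows that the times $k$ with $c_k\ge\hc_2$ are at least $r$ apart, so $\gamma(a)\ge\frac{r-1}{r}$ whenever it exists. Together with Lemma~\ref{lem:dense}, this proves the second assertion of Theorem~\ref{thm:pointwise}.

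Finally, let $J$, $b$ and $\alpha>\alpha(r,b)$ be as in the second assertion of Theorem~\ref{thm:interval}. Choose $r'$ with $2\le r'\le r$ and $\ba_{r'}<b\le\ba_{r'+1}$, so that $\alpha(r',b)\le\alpha(r,b)<\alpha$. By Lemma~\ref{lem:dense} there is $a\in\sQ_{r'}$ in the interior of $J$, so close to $b$ that $\alpha(r',a)<\alpha$. By Theorem~\ref{thm:pointwise}, $\beta(a)=\alpha(r',a)<\alpha$. Hence $\cH$ is not $\alpha$-H\"older on $J$, which completes the proof of Theorem~\ref{thm:interval}.

\end{document}
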